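\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\fL{\mathfrak{L}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Elliptic equations with measurable coefficients]{When do $W^2_p$ estimates hold for elliptic equations with measurable coefficients?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all linear spaces $V$ of symmetric matrices for which uniform ellipticity alone gives a $W^2_p$ estimate for non-divergence form operators with measurable $V$-valued coefficients. Such an estimate holds for some $p$ if and only if the nonnegative matrices in $V$ form a Lorentz cone. For every other $V$, one operator with piecewise constant coefficients violates the estimate for all $p$. The same criterion applies to equations of higher order. For an individual operator with coefficients in a two-dimensional space, we show that $W^2_p$-solvability is equivalent to a zeroth order inequality. This yields solvability for all $p\in(1,\infty)$ under the sign condition $D_{ij}a^{ij}\le0$, which allows jumps in infinitely many directions at one point.
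\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about operators
$$
\cL u=a^{ij}D_{ij}u
$$
in $\bR^d$ with real, symmetric, measurable coefficients such that
\begin{equation}\label{ell}
\delta|\xi|^2\le a^{ij}\xi_i\xi_j\le\delta^{-1}|\xi|^2,\quad \delta\in(0,1].
\end{equation}

In the plane, \eqref{ell} implies the $W^2_2$ estimate \cite{Be,Ta66}. The estimate extends to an interval of exponents around $2$, whose sharp form is due to Astala, Iwaniec, and Martin \cite{AIM}. No other exponent works for all $\delta$, and for $d\ge3$ the exponent $2$ fails as well; see Ural'tseva \cite{Ur} and Talenti \cite{Ta65}. Recently Le, Sun, and Tran \cite{LST} showed that for $d=3$ even the interior $W^1_1$ estimate is false. One-dimensional parabolic equations are studied in \cite{DL}.

Positive results for arbitrary $\delta$ therefore need some structure. Kim and Krylov \cite{KK} and Dong \cite{Do} developed the $W^2_p$ theory for coefficients which are measurable in one direction, and \cite{Do} also treats a hierarchical extension of this class. Dong and Krylov \cite{DKr} allowed two directions when $p$ is close to $2$. Dong and Kim \cite{DK} then showed that, for each $p\ne2$, the theory already breaks down for coefficients which are constant on the four quadrants of $\bR^2$. One can instead restrict the values of the coefficients. For example, an $L_2$ theory for equations built from two operators in any dimension goes back to Brezis and Evans \cite{BE}.

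These results raise two questions. Which structures make ellipticity sufficient for a $W^2_p$ estimate? And can the estimate hold for all $p$ when large jumps in several directions meet at a point, with no hierarchy among the variables? We answer the first question completely for linear constraints on the values, and we answer the second in the affirmative.

Let $1\le k\le d$ and write $x=(x',x'')\in\bR^k\times\bR^{d-k}$. We identify a symmetric matrix $B$ with the form $B(\xi)=B^{ij}\xi_i\xi_j$, and set $B(D)=B^{ij}D_{ij}$. Let $V$ be a linear space of symmetric $k\times k$ matrices which contains a positive definite matrix. Denote by $\fL(V,d)$ the class of operators satisfying \eqref{ell} for some $\delta$, whose coefficients depend only on $x'$ and satisfy
$$
\big(a^{ij}(x')\big)_{i,j\le k}\in V .
$$
The other entries are not constrained. When $k=d$, this is the class of all uniformly elliptic operators with measurable $V$-valued coefficients.

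We call $V$ \emph{Lorentzian} if it has a basis $B_0,\dots,B_{n-1}$ such that
\begin{equation}\label{lor}
tB_0+\sum_{j=1}^{n-1}y_jB_j\ge0\quad\Longleftrightarrow\quad t\ge|y|.
\end{equation}
Every $V$ with $\dim V\le2$ is Lorentzian.

Our counterexamples concern the first of the following statements. Our positive results concern the second, which is stronger. We write $\|\cdot\|_p$ for the $L_p$ norm over the whole space, and $p'=p/(p-1)$.

\begin{statement}\label{S1}
There is a constant $N$ such that
$$
\|D^2u\|_p\le N\|\cL u\|_p+N\|u\|_p\quad\text{for all }u\in C_0^\infty(\bR^d).
$$
\end{statement}

\begin{statement}\label{S2}
For every $\lambda>0$ the map $\lambda-\cL:W^2_p(\bR^d)\to L_p(\bR^d)$ is bijective, and
$$
\lambda\|u\|_p+\|D^2u\|_p\le N\|\lambda u-\cL u\|_p
$$
with $N$ independent of $u$ and $\lambda$.
\end{statement}

The first main result is a trichotomy.

\begin{theorem}\label{T1}
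\mbox{}
\begin{enumerate}
\item[(i)] If $\dim V=1$, then Statement \ref{S2} holds for all $\cL\in\fL(V,d)$ and all $p\in(1,\infty)$.
\item[(ii)] If $\dim V\ge2$ and $V$ is Lorentzian, then Statement \ref{S2} holds with $p=2$ for all $\cL\in\fL(V,d)$. For each $p\in[1,\infty)\setminus\{2\}$, Statement \ref{S1} fails for some $\cL\in\fL(V,d)$.
\item[(iii)] If $V$ is not Lorentzian, then there is $\cL\in\fL(V,d)$ for which Statement \ref{S1} fails for every $p\in[1,\infty)$.
\end{enumerate}
In the counterexamples, the coefficients take finitely many values and are constant on each cube of a locally finite partition of $\bR^k$.
\end{theorem}

Thus the quadratic mechanism behind the planar estimate is the only one available. The space of all symmetric $2\times2$ matrices is Lorentzian, and so are the spaces of Hermitian forms on $\mathbb C^2=\bR^4$ and on $\mathbb H^2=\bR^8$. The space of diagonal $3\times3$ matrices is not. The criterion is delicate: the constraints
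$$
a^{13}=a^{23}=0,\quad a^{33}=a^{11}+\varepsilon a^{22}
$$
in $\bR^3$ define a Lorentzian space if and only if $\varepsilon\ge0$. Indeed, for $\varepsilon<0$ the cone of nonnegative matrices has a two-dimensional face.

In case (ii), a particular operator may admit many exponents besides $2$. The next theorem characterizes them by the zeroth order inequality
\begin{equation}\label{res}
\lambda\|u\|_r\le N_0\|\lambda u-\cL u\|_r\quad\text{for all }u\in C_0^\infty(\bR^d),\ \lambda>0.
\end{equation}

\begin{theorem}\label{T2}
Let $V$ be Lorentzian and $\cL\in\fL(V,d)$.
\begin{enumerate}
\item[(i)] For $p\in(1,2]$, Statement \ref{S2} holds if and only if \eqref{res} holds for some $r\in[1,p)$ and some $N_0$.
\item[(ii)] Let $k=d$ and $\dim V\le2$. For $p\in(1,\infty)$, Statement \ref{S2} holds if and only if \eqref{res} holds for some $r\in[1,\min\{p,p'\})$ and some $N_0$.
\end{enumerate}
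The constant $N$ obtained from \eqref{res} depends only on $V,d,\delta,p,r$, and $N_0$.
\end{theorem}

Part (i) covers every uniformly elliptic operator in the plane. Part (ii) covers every operator in $\bR^d$ whose coefficients take two values, on arbitrary measurable sets. Since \eqref{res} can often be checked by integrating by parts, we obtain a new class of equations with a full $W^2_p$ theory.

\begin{theorem}\label{T3}
Let $V$ be Lorentzian and $\cL\in\fL(V,d)$. Suppose that
\begin{equation}\label{sign}
\sum_{i,j\le k}D_{ij}a^{ij}\le0\quad\text{in the sense of distributions.}
\end{equation}
Then Statement \ref{S2} holds for all $p\in(1,2]$. If $\dim V\le2$, it holds for all $p\in(1,\infty)$.
\end{theorem}

\begin{remark}
Theorem \ref{T3} applies to
$$
\Delta+\varphi(x)\,(D_1^2-D_2^2-\dots-D_d^2),\quad \|\varphi\|_\infty<1,
$$
whenever $\varphi$ is a distributional solution of the wave equation. A superposition of plane waves with step profiles gives jumps across infinitely many hyperplanes through the origin.

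In $\bR^2$ it applies to $\Delta+2\varphi D_{12}$ whenever $\|\varphi\|_\infty<1$ and $D_{12}\varphi\le0$. In particular, for $|\theta|<1$ the operator
$$
\Delta+2\theta\operatorname{sgn}(x_1x_2)D_{12}
$$
satisfies Statement \ref{S2} for all $p\in(1,\infty)$ if and only if $\theta\le0$. The operators with $\theta>0$ are, after a dilation of $x_1$, the counterexamples in \cite[Section 2]{DK}.
\end{remark}

Theorem \ref{T1} (i) is essentially known from \cite{KK,Do}. The positive half of (ii) combines the argument of Cordes \cite{Co} with the Fourier method of \cite{KK,DKr}. To our knowledge, the necessity of \eqref{lor} and Theorems \ref{T2} and \ref{T3} are new. The counterexamples use laminates, as in \cite{AFS,CFM}, and an extremal function in the manner of Burkholder \cite{Bu}. Theorem \ref{T2} (i) is a non-divergence counterpart of results on Riesz transforms in \cite{Au,BK}. A different duality argument appears in \cite{DK}. We do not determine the optimal range of $p$ for a fixed $\delta$.

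Section \ref{sec2} contains the negative assertions of Theorem \ref{T1}, for equations of any even order. Section \ref{sec3} treats $p=2$. Theorem \ref{T2} is proved in Section \ref{sec4}, and Theorems \ref{T3} and \ref{T1} (i) in Section \ref{sec5}.

\section{Proof of Theorem \ref{T1}: the counterexamples}\label{sec2}

In this section, $V$ is a space of real homogeneous polynomials of degree $2m$ on $\bR^k$, one of which is positive away from the origin. We assume that $n=\dim V\ge2$, and we again call $V$ Lorentzian if \eqref{lor} holds.

Let $C=\{a\in V:a\ge0\}$. Its interior consists of the elements which are positive away from the origin. Let $Y$ be the dual space of $V$, with a Euclidean norm and with the pairing $a\cdot y$. For $\xi\in\bR^k$ and a smooth function $u$, define $e_\xi\in Y$ and $\cD u(x)\in Y$ by
$$
a\cdot e_\xi=a(\xi),\quad a\cdot\cD u=a(D)u,\quad a\in V.
$$
Let $\Lambda=\{e_\xi:\xi\in\bR^k\}$, and let $\Gamma$ be its convex hull. The set $\Lambda$ spans $Y$. Hence $\Gamma$ is a closed convex cone with a compact base and nonempty interior. Its extreme rays lie in $\Lambda$, and $\Gamma$ and $C$ are dual to each other. In particular,
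$$
U:=Y\setminus(\Gamma\cup-\Gamma)=\{y: a\cdot y\text{ takes both signs for }a\in C\}.
$$

\emph{Laminates} are the probability measures on $Y$ defined by the following rule. Dirac masses are laminates. If the barycenters of two laminates differ by a real multiple of some $e_\xi$, then their convex combinations are laminates.

For a nonempty finite set $\cA\subset\Int C$, put $\mu_\cA(y)=\min_{a\in\cA}|a\cdot y|$. We call $(\cA,p)$ \emph{admissible} if there is $N$ such that
\begin{equation}\label{adm}
\int|y|^p\,d\nu\le N\int\mu_\cA(y)^p\,d\nu
\end{equation}
for every laminate $\nu$ with barycenter $0$.

\begin{lemma}\label{L1}
For each such $\cA$ there is a function $a:\bR^k\to\cA$, constant on each cube of a locally finite partition, with the following property. If $p\in[1,\infty)$ and
\begin{equation}\label{high}
\|D^{2m}u\|_p\le N\|a(x)\cdot\cD u\|_p+N\|u\|_p\quad\text{for all }u\in C_0^\infty(\bR^k),
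\end{equation}
then $(\cA,p)$ is admissible.
\end{lemma}

\begin{proof}
A \emph{pattern} is an $\cA$-valued function on $Q_0=(0,1)^k$ which is constant on the dyadic cubes of some generation. There are countably many pairs $(b,l)$, where $b$ is a pattern and $l\in\mathbb N$. Assign a different unit lattice cube to each pair. On a dyadic subcube of side $2^{-l}$, let $a$ be the rescaled copy of $b$. Elsewhere let $a$ be a fixed element of $\cA$.

Let $u\in C_0^\infty(Q_0)$. Apply \eqref{high} to the corresponding rescaled copies of $u$ and let $l\to\infty$. This gives $\|\cD u\|_p\le N\|b\cdot\cD u\|_p$ for every pattern $b$. Since $\cD u$ is uniformly continuous, we can choose $b$ so that $|b\cdot\cD u|$ is uniformly close to $\mu_\cA(\cD u)$. Thus, with a new $N$,
\begin{equation}\label{Phi}
\int_{Q_0}\Phi(\cD u)\,dx\ge0,\quad \Phi(y):=N\mu_\cA(y)^p-|y|^p.
\end{equation}

It remains to prove the following standard fact. For every laminate $\nu$ with barycenter $y$, every cube $Q$, and every $\varepsilon>0$, there is $u\in C_0^\infty(Q)$ such that
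$$
\frac1{|Q|}\int_Q\Phi(y+\cD u)\,dx\le\int\Phi\,d\nu+\varepsilon.
$$
For a Dirac mass take $u=0$. Now let $\nu=\theta_1\nu_1+\theta_2\nu_2$, where the fact is known for $\nu_i$. Let $y_i=y+t_ie_\xi$ be the barycenter of $\nu_i$, so that $\theta_1t_1+\theta_2t_2=0$.

Choose a smooth $1$-periodic function $\chi$ such that $\chi^{(2m)}$ lies between $t_1$ and $t_2$, and equals $t_i$ on an interval of length close to $\theta_i$. Choose $\zeta\in C_0^\infty(Q)$, $0\le\zeta\le1$, equal to $1$ on most of $Q$. Then
$$
u_0=\sigma^{2m}\zeta(x)\chi(\xi\cdot x/\sigma)\quad\text{satisfies}\quad \cD u_0=\zeta\,\chi^{(2m)}(\xi\cdot x/\sigma)\,e_\xi+O(\sigma),
$$
with no error where $\zeta$ is locally equal to $1$. For small $\sigma$, finitely many disjoint cubes on which $y+\cD u_0=y_i$ fill a proportion of $Q$ close to $\theta_i$. On the rest of $Q$, $\cD u_0$ is bounded independently of these choices. We finish by adding to $u_0$, in each such cube, the function given by the induction hypothesis.
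\end{proof}

A real function on an open subset of $Y$ is \emph{$\Lambda$-convex} if it is convex on every segment in that set which is parallel to an element of $\Lambda$. Such a function is separately convex in a basis chosen from $\Lambda$. It is therefore locally Lipschitz, and its local Lipschitz constants are controlled by its local bounds.

\begin{lemma}\label{L2}
Let $F$ be $\Lambda$-convex and positively homogeneous of degree $p$ on an open cone $G$. For every $y\in G$ there is $z\in V$ such that $z\cdot y=pF(y)$ and
$$
F(y+te)\ge F(y)+t\,z\cdot e
$$
whenever $e\in\Lambda$, $t\in\bR$, and the segment $[y,y+te]$ lies in $G$.
\end{lemma}

\begin{proof}
At a point of differentiability take $z=DF(y)$. In general, take a limit of gradients at points of differentiability tending to $y$.
\end{proof}

Fix finite sets $\cA_1\subset\cA_2\subset\cdots\subset\Int C$ whose union is dense in $C$. The following proposition is the main step.

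\begin{proposition}\label{P}
Suppose that for each $j$ there is $p_j\in[1,\infty)$ such that $(\cA_j,p_j)$ is admissible. Then $p_j\to2$, and $V$ is Lorentzian.
\end{proposition}

\begin{proof}
\emph{Step 1: extremal functions.} Let $N_j$ be the constant in \eqref{adm}, and put
$$
F_j(y)=\inf_\nu\int\big(N_j\mu_{\cA_j}^{p_j}-|\cdot|^{p_j}\big)\,d\nu,
$$
where $\nu$ ranges over laminates with barycenter $y$. Then $F_j<\infty$ and $F_j(0)=0$. Moreover, $F_j$ is even, positively homogeneous of degree $p_j$, and convex on lines parallel to elements of $\Lambda$. The value $-\infty$ would propagate along such lines to the origin, so $F_j$ is finite.

Let $U_j$ be the open set of $y$ for which $a\cdot y$ takes both signs on $\cA_j$. These sets increase to $U$. If $y\in U_j$ and $\xi\ne0$, the line $y+\bR e_\xi$ meets $\{\mu_{\cA_j}=0\}$ on both sides of $y$. By convexity,
\begin{equation}\label{neg}
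F_j(y)\le-|y|^{p_j}<0\quad\text{in }U_j.
\end{equation}

\emph{Step 2: $p_j\to2$.} Choose $a,a'\in\partial C$ with $a+a'\in\Int C$. Choose $\xi,\xi'\ne0$ with $a(\xi)=a'(\xi')=0$, and put $e=e_\xi$, $e'=e_{\xi'}$. Since $a(\xi')>0$ and $a'(\xi)>0$, we have $se+s'e'\in U$ whenever $ss'<0$.

Fix $\varepsilon\in(0,1)$ and let $j$ be large. Then $F_j(e-e')<0$. Since
$$
0=F_j(0)\le\tfrac12\big(F_j(e+e')+F_j(e-e')\big),
$$
we also have $F_j(e+e')>0$.

Apply Lemma \ref{L2} at $y=e+e'$ with the endpoints $y-(1+\varepsilon)e$ and $y-(1+\varepsilon)e'$, which lie in $U_j$. Adding the two inequalities gives
$$
\big(2-(1+\varepsilon)p_j\big)F_j(e+e')\le0.
$$
At $y=e-e'$, the endpoints $y-(1-\varepsilon)e$ and $y+(1-\varepsilon)e'$ give
$$
\big(2-(1-\varepsilon)p_j\big)F_j(e-e')\le0.
$$
Hence $2/(1+\varepsilon)\le p_j\le2/(1-\varepsilon)$, which proves $p_j\to2$. This completes the proof if $n=2$. From now on $n\ge3$.

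\emph{Step 3: a limit function.} The set $U$ is connected. Indeed, fix $v\in\Int\Gamma$ and $a_0\in\Int C$. For $y\in U$, the line $y+\bR v$ meets $U$ in an interval. This interval meets the connected set $\{a_0\cdot y=0\}\setminus\{0\}\subset U$.

The values on $[-1,1]$ of a positive concave function on $(-2,2)$ differ by a factor of at most $3$. Apply this to $-F_j$ in each direction of a basis from $\Lambda$, and use chains of small parallelepipeds. For a fixed $y_0\in U$ and large $j$, the functions $F_j/F_j(y_0)$ are then uniformly bounded above and away from zero on each compact subset of $U$. A subsequence converges locally uniformly to a continuous function
$$
g:U\to(0,\infty).
$$
This function is positively homogeneous of degree $2$, and $-g$ is $\Lambda$-convex in $U$.

\emph{Step 4: every boundary ray of $\Gamma$ is extreme.} Let $0\ne P\in\partial\Gamma$. Choose $Q\in\partial\Gamma$ with $P+Q\in\Int\Gamma$. There are supporting functionals $a,a'\in C$ such that
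$$
a\cdot Q=a'\cdot P=0,\quad a\cdot P=a'\cdot Q=1.
$$
Write $P=\sum_ie_i$ and $Q=\sum_le'_l$ as finite sums of vectors on extreme rays of $\Gamma$. Then $e_i,e'_l\in\Lambda$ and $a'\cdot e_i=a\cdot e'_l=0$. The numbers $\alpha_i=a\cdot e_i$ and $\alpha'_l=a'\cdot e'_l$ are nonnegative, and $\sum\alpha_i=\sum\alpha'_l=1$.

Let $s>0$ and $y=sP-Q$. Testing with $a$ and $a'$ shows that $y-te_i\in U$ whenever $t\ge0$ and $t\alpha_i<s$. By Lemma \ref{L2}, applied to $-g$, there is $z$ such that $z\cdot y=2g(y)$ and, for these $t$,
\begin{equation}\label{sup}
0<g(y-te_i)\le g(y)-t\,z\cdot e_i.
\end{equation}
Thus $s\,z\cdot e_i\le\alpha_ig(y)$, including when $\alpha_i=0$. The points $y+te'_l$ similarly give $-z\cdot e'_l\le\alpha'_lg(y)$. The sum of all these inequalities is $z\cdot y\le2g(y)$. Therefore each of them is an equality.

Choose $i$ with $\alpha_i>0$. By \eqref{sup}, $g(y-te_i)\to0$ as $t\uparrow s/\alpha_i$. Hence $y-se_i/\alpha_i\notin U$. Since $a'$ is negative at this point, it belongs to $-\Gamma$. That is,
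$$
s(e_i/\alpha_i-P)+Q\in\Gamma.
$$
Letting $s\to\infty$ gives $e_i/\alpha_i-P\in\Gamma$. Since $e_i$ lies on an extreme ray, $P$ is a multiple of $e_i$. This proves the claim. In particular, $\partial\Gamma\subset\Lambda$.

\emph{Step 5: $g$ is a quadratic form.} Let $P,Q\in\partial\Gamma$ be linearly independent. By Step 4, $P+Q\in\Int\Gamma$, so $sP-tQ\in U$ for $s,t>0$. The function $g(sP-tQ)$ is positive and concave in each variable on $(0,\infty)^2$. Thus $g(sP-tQ)/(st)$ is nonincreasing in each variable. It is also homogeneous of degree zero, so it is constant:
\begin{equation}\label{st}
g(sP-tQ)=c(P,Q)\,st,\quad c(P,Q)>0.
\end{equation}

Every two-dimensional subspace which meets $\Int\Gamma$ is spanned by such a pair. By \eqref{st}, $g$ is a polynomial of degree at most two on each segment in $U$ parallel to a vector in $\Int\Gamma$. Using a basis of such vectors, we see that $g$ is locally a polynomial. Since $U$ is connected and $g$ is homogeneous, $g$ is the restriction of a quadratic form $q$.

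Now \eqref{st} holds for $q$ and all real $s,t$. Hence $q<0$ in $\Int\Gamma$ and
$$
\{q\le0\}=\Gamma\cup-\Gamma.
$$
The form $q$ is positive definite on the hyperplane $\{a_0\cdot y=0\}$, so it has signature $(n-1,1)$. Thus $\Gamma$ is a Lorentz cone, and so is its dual $C$.
\end{proof}

\begin{proof}[Proof of the negative assertions of Theorem \ref{T1}]
Take $m=1$. If $p\ne2$, Proposition \ref{P} gives $j$ for which $(\cA_j,p)$ is not admissible. If $V$ is not Lorentzian, it gives $j$ for which $(\cA_j,p)$ is not admissible for any $p\in[1,\infty)$. In either case Lemma \ref{L1} provides the required operator $\cL'$ in $\bR^k$.

For $d>k$ take $\cL=\cL'+\Delta_{x''}$. As in \cite{DK}, test with $u(x')\zeta(x''/R)$ and let $R\to\infty$. This shows that Statement \ref{S1} for $\cL$ would imply it for $\cL'$.
\end{proof}

\begin{remark}
The same argument applies for any $m$. If $V$ is not Lorentzian, then \eqref{high} fails for all $p\in[1,\infty)$ for a single uniformly elliptic, piecewise constant $V$-valued coefficient. If $V$ is Lorentzian, the proof of \eqref{cordes} below, with $\tau=0$, gives \eqref{high} for $p=2$ and all uniformly elliptic $V$-valued coefficients.

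For $m\ge2$, the space of all binary forms of degree $2m$ is not Lorentzian, because the nonnegative multiples of $\xi_1^2$ form a proper face of $C$ of dimension greater than one. So the planar theorem of \cite{Be,Ta66} has no analogue, for any exponent, for equations of order four or higher.
\end{remark}

\section{The case $p=2$}\label{sec3}

In the rest of the paper, $V$ is a Lorentzian space of matrices and $\cL\in\fL(V,d)$. We write $\cL'=\sum_{i,j\le k}a^{ij}D_{ij}$ and $B=(B_1,\dots,B_{n-1})$. By \eqref{lor}, $B_0$ is positive definite and $|B(\xi)|\le B_0(\xi)$. By \eqref{ell} and compactness,
\begin{equation}\label{form}
\cL'=c(x')\big(B_0(D)+\varphi(x')\cdot B(D)\big),\quad 0<c_-\le c\le c_+,\quad|\varphi|\le\kappa<1,
\end{equation}
where $c_\pm$ and $\kappa$ depend only on $V$ and $\delta$. The following lemma completes the proof of Theorem \ref{T1} (ii).

\begin{lemma}\label{L3}
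Statement \ref{S2} holds for $p=2$, with $N=N(V,d,\delta)$.
\end{lemma}

\begin{proof}
The class $\fL(V,d)$ is convex and contains an operator with constant coefficients. By the method of continuity, it suffices to prove the estimate for $u\in C_0^\infty$. After mollification we may assume that the coefficients are smooth with bounded derivatives.

For $h\in W^2_2(\bR^k)$ and $\tau\ge0$, Plancherel's theorem gives $\|B(D)h\|_2\le\|\tau h-B_0(D)h\|_2$. Hence
\begin{equation}\label{cordes}
(1-\kappa)\|\tau h-B_0(D)h\|_2\le\|\tau h-c^{-1}\cL'h\|_2.
\end{equation}

Put $f=\lambda u-\cL u$. Let $\hat u(x',\eta)$ and $\hat f(x',\eta)$ be the Fourier transforms in $x''$; if $k=d$, omit the transform and set $\eta=0$. Fix $\eta$ and let $\rho=|\hat u|$. Where $\rho>0$, write locally $\hat u\,e^{i\eta\cdot x''}=\rho e^{i\Theta}$. Multiplying the equation for this function by $e^{-i\Theta}$ and taking real parts, we get
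$$
(\lambda+a^{ij}D_i\Theta D_j\Theta)\rho-\cL'\rho\le|\hat f|.
$$
Since $|D\Theta|\ge|\eta|$, it follows that
$$
\tau\rho-c^{-1}\cL'\rho\le|\hat f|/c_-\quad\text{in }\{\rho>0\},\qquad \tau:=(\lambda+\delta|\eta|^2)/c_+.
$$
Let $h\ge0$ be the bounded classical solution of $\tau h-c^{-1}\cL'h=|\hat f|/c_-$ in $\bR^k$; it belongs to $W^2_2$. The maximum principle gives $\rho\le h$. By \eqref{cordes}, $\tau\|\rho\|_2\le N\|\hat f(\cdot,\eta)\|_2$. Squaring and integrating in $\eta$, we obtain
$$
\lambda\|u\|_2+\|D^2_{x''}u\|_2\le N\|f\|_2.
$$

Finally, \eqref{cordes} with $\tau=0$, applied for each $x''$, gives
$$
\|D^2_{x'}u\|_2\le N\|\cL'u\|_2\le N\|f\|_2+N\|D_{x'}D_{x''}u\|_2.
$$
The last term is absorbed by means of
\begin{equation}\label{mix}
\|D_{x'}D_{x''}u\|_p\le\varepsilon\|D^2_{x'}u\|_p+N\varepsilon^{-1}\|D^2_{x''}u\|_p,\quad 1<p<\infty.
\end{equation}
This inequality is the $W^2_p$ estimate for the Laplacian after a dilation of $x''$.
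\end{proof}

Let $R_\lambda=(\lambda-\cL)^{-1}:L_2\to W^2_2$. For a ball $E$, let $\alpha E$ be its concentric dilate, and put $[v]_{q,E}=(|E|^{-1}\int_E|v|^q)^{1/q}$.

\begin{lemma}\label{L4}
\mbox{}
\begin{enumerate}
\item[(a)] $R_\lambda$ preserves nonnegativity, and $\lambda\|R_\lambda f\|_\infty\le\|f\|_\infty$. If $f\in L_2$ vanishes in $2E$, then $\sup_E|R_\lambda f|\le N(d,\delta)[R_\lambda f]_{1,2E}$.
\item[(b)] If $f\in C_0^\infty$, then $R_\lambda f\in W^2_r$ for all $r\in[1,2]$. For $p\in(1,\infty)$, Statement \ref{S2} is equivalent to
\begin{equation}\label{Rp}
\lambda\|R_\lambda f\|_p+\|D^2R_\lambda f\|_p\le N\|f\|_p\quad\text{for all }f\in L_2\cap L_p,\ \lambda>0.
\end{equation}
\item[(c)] Statement \ref{S2} is preserved when $\cL$ is multiplied by a measurable function $b(x')$ with $0<b_-\le b\le b_+<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{L3}, the solutions corresponding to mollified coefficients and data converge in $W^2_2$. In the smooth case, the first two assertions follow from the maximum principle. For the third, note that $w=R_\lambda f$ satisfies $\cL(w^2)\ge0$ where $f=0$. Apply the local maximum principle \cite[Theorem 9.20]{GT} to $w^2$ with exponent $1/2$.

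(b) Let $\omega=\exp(\varepsilon\sqrt{1+|x|^2})$. If $\lambda-\cL:W^2_q\to L_q$ is invertible, then so is $\omega(\lambda-\cL)\omega^{-1}$ for small $\varepsilon>0$. Hence, for $f\in C_0^\infty$, the solution $u\in W^2_q$ satisfies $\omega u\in W^2_q$. It follows that $u\in W^2_r$ for all $r\in[1,q]$. The choice $q=2$ proves the first assertion.

If Statement \ref{S2} holds, the $W^2_p$ and $W^2_2$ solutions both belong to $W^2_{\min\{p,2\}}$, so they coincide. This gives \eqref{Rp} by density. Conversely, \eqref{Rp} extends $R_\lambda$ to a bounded right inverse $L_p\to W^2_p$. It is a left inverse on $C_0^\infty$, and hence on $W^2_p$.

(c) Let $f\in L_2\cap L_p$ and $u=(\lambda-b\cL)^{-1}f\in W^2_2$. The function $h=b_-^{-1}R_{\lambda/b_+}|f|$ satisfies $(\lambda-b\cL)h\ge|f|$. By (a) for $b\cL$, we have $|u|\le h$, so $\lambda\|u\|_p\le N\|f\|_p$. Now apply \eqref{Rp} to $(\lambda-\cL)u=\lambda u+(f-\lambda u)/b$.
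\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec4}

We use two known results. The first is a special case of a theorem of Shen.

\begin{lemma}[{\cite[Theorem 3.1]{Sh}}]\label{shen}
Let $T$ be a bounded linear operator on $L_2(\bR^d)$, and let $q>2$ and $\alpha>1$. Suppose that
$$
[Th]_{q,E}\le N[Th]_{2,\alpha E}
$$
for every ball $E$ and every bounded, compactly supported $h$ vanishing in $2\alpha E$. Then $T$ is bounded on $L_p$ for $2<p<q$. Its norm is controlled by $d,p,q,\alpha,N$, and its $L_2$ norm.
\end{lemma}

The second is \v Sne\u\i berg's theorem, in its quantitative form.

\begin{lemma}[{\cite{Sn}, \cite[Appendix]{ABES}}]\label{sn}
Let $T$ be bounded on $L_{p_0}$ and $L_{p_1}$ and invertible on $L_p$, where $1<p_0<p<p_1<\infty$. Then $T$ is invertible on $L_r$ for $r$ near $p$. The neighborhood and the bound for the inverse depend only on the exponents and on bounds for these three operator norms.
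\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Suppose that Statement \ref{S2} holds. Apply Lemma \ref{sn} to $(\lambda-\cL)(\lambda-\Delta)^{-1}$. All bounds are uniform in $\lambda$, so \eqref{res} holds for some $r<p$.

Conversely, assume \eqref{res}. By Lemma \ref{L3} we may suppose that $r<p<2$. By Lemma \ref{L4} (b) and density, $\lambda R_\lambda$ is bounded on $L_r$. By interpolation, it is bounded on $L_s$ for all $s\in[r,2]$, uniformly in $\lambda$. It remains to bound $D^2R_\lambda$ on $L_p$.

Fix $s_0\in(r,p)$. By Lemma \ref{L3} and the Sobolev embedding, $R_{\lambda+1}$ maps $L_2$ into $L_{2^*}$ for some $2^*>2$, uniformly in $\lambda$. Interpolating with the $L_r$ bound, we find $\gamma>0$ with the following property. For each $s\in[s_0,2]$ there is $s_1$ such that
\begin{equation}\label{gain}
\|R_{\lambda+1}f\|_{s_1}+(\lambda+1)\|R_{\lambda+1}f\|_s\le N\|f\|_s,\quad 1/s_1\le1/s-\gamma.
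\end{equation}

Let $T=(D_{ij}R_\lambda)^*$ and $v=Th$. Then
\begin{equation}\label{adj}
\int v\,(\lambda-\cL)\psi\,dx=\int h\,D_{ij}\psi\,dx,\quad\psi\in W^2_2.
\end{equation}
We claim that if $h=0$ in $3E$ and $q\in[2,s_0']$, then
\begin{equation}\label{rh}
[v]_{q,E}\le N[v]_{\tilde q,3E},\quad 1/\tilde q=\min\{1/q+\gamma,1/2\}.
\end{equation}
The hypotheses are invariant under translations and dilations, so let $E$ be the unit ball.

Put $s=q'$. Take $f\in C_0^\infty(E)$ and set $u=R_{\lambda+1}f$. Lemma \ref{L4} (a) and \eqref{gain} give
$$
|u|+|\cL u|\le2(\lambda+1)|u|\le N\|f\|_s\quad\text{in }\{3/2<|x|<4\}.
$$
By the usual cutoff argument, Lemma \ref{L3} implies an interior $W^2_2$ estimate. Therefore
$$
\|u\|_{L_2(3E\setminus2E)}+\|Du\|_{L_2(3E\setminus2E)}\le N\|f\|_s.
$$
Choose $\zeta\in C_0^\infty(3E)$ equal to $1$ on $2E$, and take $\psi=\zeta u$ in \eqref{adj}. By the last estimate and \eqref{gain},
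$$
\Big|\int vf\,dx\Big|=\Big|\int v\,\big(\zeta u+2a^{lm}D_l\zeta D_mu+u\cL\zeta\big)\,dx\Big|\le N\|v\|_{L_{\tilde q}(3E)}\|f\|_s.
$$
This proves \eqref{rh}.

After a fixed number $M$ of iterations, we obtain $[v]_{s_0',E}\le N[v]_{2,3^ME}$ whenever $h=0$ in $3^ME$. Since $2<p'<s_0'$, Lemma \ref{shen} shows that $T$ is bounded on $L_{p'}$, uniformly in $\lambda$. By duality, \eqref{Rp} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
In view of (i), it suffices to show that Statement \ref{S2} for $p$ implies it for $p'$. By \eqref{form} and Lemma \ref{L4} (c), we may assume that
$$
\cL=B_0(D)+\varphi B_1(D),
$$
where $\varphi$ is a scalar function, and $B_1=0$ if $\dim V=1$.

The Fourier multiplier $S=B_1(D)(\lambda-B_0(D))^{-1}$ is a self-adjoint contraction on $L_2$. It is bounded on every $L_q$, $1<q<\infty$, uniformly in $\lambda$. Moreover,
$$
R_\lambda=(\lambda-B_0(D))^{-1}(I-\varphi S)^{-1}.
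$$
Thus \eqref{Rp} is equivalent to the uniform $L_p$ boundedness of $(I-\varphi S)^{-1}$. In that case its adjoint $(I-S\varphi)^{-1}$ is uniformly bounded on $L_{p'}$. The identity
$$
(I-\varphi S)^{-1}=I+\varphi(I-S\varphi)^{-1}S
$$
then gives \eqref{Rp} with $p'$ in place of $p$.
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T1} ({\rm i})}\label{sec5}

\begin{proof}[Proof of Theorem \ref{T3}]
Since the coefficients do not depend on $x''$, condition \eqref{sign} says that $\int\cL\psi\,dx\le0$ for all nonnegative $\psi\in C_0^\infty(\bR^d)$. For $u\in C_0^\infty$, take $\psi=(u^2+\varepsilon^2)^{1/2}-\varepsilon$. By convexity,
$$
\int\frac{u}{(u^2+\varepsilon^2)^{1/2}}\,\cL u\,dx\le\int\cL\psi\,dx\le0.
$$
Letting $\varepsilon\to0$ gives \eqref{res} with $r=1$ and $N_0=1$. Theorem \ref{T2} (i) proves the assertion for $p\in(1,2]$.

Now let $\dim V\le2$ and $p>2$. The hypotheses are preserved under mollification and under convex combination with a constant coefficient operator in $\fL(V,d)$. As in Lemma \ref{L3}, it suffices to prove the a priori estimate for smooth coefficients and $u\in C_0^\infty$, with $N=N(V,d,\delta,p)$.

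Put $f=\lambda u-\cL u$. Interpolation between $L_2$ and $L_\infty$ gives $\lambda\|u\|_p\le N\|f\|_p$. The resolvent commutes with translations in $x''$. Applying Lemma \ref{L4} (a) to difference quotients, we find that
$$
\sup_E|D^2_{x''}R_\lambda h|\le N[D^2_{x''}R_\lambda h]_{2,2E}\quad\text{if }h=0\text{ in }4E.
$$
Lemmas \ref{L3} and \ref{shen} therefore yield $\|D^2_{x''}u\|_p\le N\|f\|_p$.

The operator $\cL'$ in $\bR^k$ also satisfies \eqref{res} with $r=N_0=1$. By Theorem \ref{T2} (ii), it satisfies Statement \ref{S2} for this $p$. Letting $\lambda\to0$ in that estimate and applying it for each $x''$, we obtain
$$
\|D^2_{x'}u\|_p\le N\|\cL'u\|_p\le N\|f\|_p+N\|D_{x'}D_{x''}u\|_p.
$$
Inequality \eqref{mix} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (i)]
If $\dim V=1$, then $\cL'=c(x')B_0(D)$. The upper left block of $c^{-1}\cL$ is constant, so this operator satisfies \eqref{sign}. Apply Theorem \ref{T3} and Lemma \ref{L4} (c).
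\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} K. Astala, D. Faraco, and L. Sz\'ekelyhidi, Jr. Convex integration and the $L^p$ theory of elliptic equations. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 7:1--50, 2008.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin. Pucci's conjecture and the Alexandrov inequality for elliptic PDEs in the plane. {\em J. Reine Angew. Math.}, 591:49--74, 2006.

\bibitem{Au} P. Auscher. On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\bR^n$ and related estimates. {\em Mem. Amer. Math. Soc.}, 186(871), 2007.

\bibitem{ABES} P. Auscher, S. Bortz, M. Egert, and O. Saari. Nonlocal self-improving properties: a functional analytic approach. {\em Tunis. J. Math.}, 1:151--183, 2019.

\bibitem{Be} S. Bernstein. Sur la g\'en\'eralisation du probl\`eme de Dirichlet. {\em Math. Ann.}, 69:82--136, 1910.

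\bibitem{BK} S. Blunck and P. C. Kunstmann. Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus. {\em Rev. Mat. Iberoamericana}, 19:919--942, 2003.

\bibitem{BE} H. Brezis and L. C. Evans. A variational inequality approach to the Bellman--Dirichlet equation for two elliptic operators. {\em Arch. Rational Mech. Anal.}, 71:1--13, 1979.

\bibitem{Bu} D. L. Burkholder. Boundary value problems and sharp inequalities for martingale transforms. {\em Ann. Probab.}, 12:647--702, 1984.

\bibitem{CFM} S. Conti, D. Faraco, and F. Maggi. A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions. {\em Arch. Ration. Mech. Anal.}, 175:287--300, 2005.

\bibitem{Co} H. O. Cordes. Zero order a priori estimates for solutions of elliptic differential equations. {\em Proc. Sympos. Pure Math.}, 4:157--166, 1961.

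\bibitem{Do} H. Dong. Solvability of second-order equations with hierarchically partially BMO coefficients. {\em Trans. Amer. Math. Soc.}, 364:493--517, 2012.

\bibitem{DK} H. Dong and D. Kim. On the impossibility of $W^2_p$ estimates for elliptic equations with piecewise constant coefficients. arXiv:1404.5647, 2014.

\bibitem{DKr} H. Dong and N. V. Krylov. Second-order elliptic and parabolic equations with $B(\bR^2,\mathrm{VMO})$ coefficients. {\em Trans. Amer. Math. Soc.}, 362:6477--6494, 2010.

\bibitem{DL} H. Dong and Z. Li. On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle. arXiv:2609.25568, 2026.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. {\em Elliptic partial differential equations of second order}. Springer, Berlin, 2001.

\bibitem{KK} D. Kim and N. V. Krylov. Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others. {\em SIAM J. Math. Anal.}, 39:489--506, 2007.

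\bibitem{LST} N. Q. Le, Q. Sun, and H. V. Tran. Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three. arXiv:2608.13380, 2026.

\bibitem{Sh} Z. Shen. Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators. {\em Ann. Inst. Fourier}, 55:173--197, 2005.

\bibitem{Sn} I. Ja. \v Sne\u\i berg. Spectral properties of linear operators in interpolation families of Banach spaces. {\em Mat. Issled.}, 9:214--229, 1974.

\bibitem{Ta65} G. Talenti. Sopra una classe di equazioni ellittiche a coefficienti misurabili. {\em Ann. Mat. Pura Appl. (4)}, 69:285--304, 1965.

\bibitem{Ta66} G. Talenti. Equazioni lineari ellittiche in due variabili. {\em Matematiche (Catania)}, 21:339--376, 1966.

\bibitem{Ur} N. N. Ural'tseva. The impossibility of $W^2_q$ estimates for multidimensional elliptic equations with discontinuous coefficients. {\em Zap. Nau\v cn. Sem. LOMI}, 5:250--254, 1967.

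\end{thebibliography}
\end{document}
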